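\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Qb}{\overline{Q_b}}
\newcommand{\D}{D_t^{\alpha}}
\newcommand{\dd}{d_t^{\alpha}}
\newcommand{\pn}{\partial_{\nu_A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\ub}{\overline{u}}

\title{Arbitrary blow-up sets for the semilinear time-fractional diffusion equations with the Neumann, Robin and Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where solutions to the time-fractional diffusion equation with the source term $u^p$ can blow up. The order $\alpha\in(0,1)$ of the Caputo derivative, the exponent $p>1$ and the spatial dimension are arbitrary. Under the Neumann boundary condition, the blow-up sets are exactly the non-empty closed subsets of the closure of the domain. Under the Robin or Dirichlet condition, every non-empty compact subset of the domain is a blow-up set. In particular, blow-up occurs on intervals and on Cantor sets, which is impossible for non-constant solutions of the one-dimensional semilinear heat equation. The proof combines upper and lower solutions with an estimate for the backward problem in time that is uniform for potentials with a critical singularity at the final time.
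\end{abstract}

\noindent
{\sl Key Words}: fractional diffusion equation; blow-up set; regional blow-up; comparison principle; upper and lower solutions; backward problem

\section{Introduction}

This paper concerns the singularities of non-negative solutions to the semilinear time-fractional diffusion equation
\begin{equation}\label{eq}
\partial_t^\alpha(u(x,t)-a(x))=\sum_{i,j=1}^d\partial_i(a_{ij}(x)\partial_ju(x,t))+u(x,t)^p,\quad x\in\Omega,\ 0<t<T.
\end{equation}
Here $p>1$, $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$ (Section \ref{s2}), and $\Omega\subset\R^d$, $d\ge1$, is a bounded domain with $C^\infty$ boundary. Throughout, $a_{ij}=a_{ji}\in C^\infty(\Ob)$ and the matrix $(a_{ij})$ is positive definite on $\Ob$. With the outward unit normal $\nu$, we write
$$
Aw=-\sum_{i,j=1}^d\partial_i(a_{ij}\partial_jw),\qquad \pn w=\sum_{i,j=1}^da_{ij}\nu_i\partial_jw .
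$$
The boundary condition is
\begin{equation}\label{bc}
Bu=0\quad\mbox{on }\partial\Omega\times(0,T),
\end{equation}
where either $Bw=\pn w+\sigma w$ with $0\le\sigma\in C^\infty(\partial\Omega)$ (the Robin condition, or the Neumann condition if $\sigma\equiv0$), or $Bw=w$ (the Dirichlet condition). In the Dirichlet case we put $\sigma\equiv1$. Thus, in all cases, $Bw=\sigma w$ whenever $\pn w=0$. We set $\Sigma=\operatorname{supp}\sigma\subset\partial\Omega$.

If a solution $u$ has a finite maximal existence time $T$, its \emph{blow-up set} is
$$
\mathfrak B(u)=\{x\in\Ob;\ u(x_n,t_n)\to\infty\mbox{ for some }x_n\to x,\ t_n\uparrow T\}.
$$

For the semilinear heat equation $\partial_tu=\Delta u+u^p$, which corresponds to $\alpha=1$, the description of this set is a central part of the theory of blow-up (\cite{FM}, \cite{GK}, \cite{QS}), and the known results say that it is thin. On an interval, the blow-up set of a spatially non-constant solution is finite (Chen and Matano \cite{CM}). In $\R^d$ with $(d-2)p<d+2$, it has locally finite $(d-1)$-dimensional Hausdorff measure (Vel\'azquez \cite{Ve}). Prescribed finite sets were realized by Merle \cite{Me2}. Blow-up on a proper subset with interior points, called regional blow-up, is known for much weaker sources such as $u\log^2u$; see \cite{LS} and the references there.

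For $0<\alpha<1$, Luchko and Yamamoto \cite{LY} established the comparison principles and the method of upper and lower solutions under the Neumann and Robin conditions. Criteria for blow-up and bounds for the blow-up time were obtained in \cite{VZ}, \cite{FLY}, \cite{HLY} for bounded domains and in \cite{ZS}, \cite{CQW} for the whole space. These works tell us when solutions blow up. We know of no published description of the sets on which they can do so.

Our purpose is to give such a description. Since the comparison principles have the same form as for $\alpha=1$, one might expect the parabolic answer. We prove the opposite: \emph{for every $\alpha\in(0,1)$ and $p>1$, every non-empty closed set $K\subset\Ob\setminus\Sigma$ is the blow-up set of a non-negative solution to \eqref{eq}, \eqref{bc}} (Theorem \ref{main}). For the Neumann condition this characterizes the blow-up sets completely. Moreover, each of them is then produced by an arbitrarily small perturbation of a constant initial value.

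Arbitrary compact blow-up sets are known for semilinear wave equations (\cite{KL}, \cite{CMZ}), where one can solve the equation backward from the singularity. Our substitute for time reversibility is the well-posedness of the backward problem for subdiffusion, found by Sakamoto and Yamamoto \cite{SY} and extended in \cite{FLiY}. We need it with a potential of size $(T-t)^{-\alpha}$, which is not a small perturbation, and we prove the required estimate by a sign argument. We then look for $u$ in the form $U+v-z$. Here $U$ is the spatially constant blow-up solution, $z\ge0$ prevents the blow-up outside $K$, and $v$ is a small correction. An artificial absorption keeps $z$ equal to zero on $K$. The function $v$ solves a backward problem whose source cancels this absorption. The splitting is in the spirit of inner--outer gluing \cite{CPM}, and the approximation by problems with regular data near the blow-up time follows an idea of Merle \cite{Me1}.

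Section \ref{s2} collects the facts on solvability and comparison that we use. Section \ref{s3} contains the key lemma, which treats a backward problem for a fractional ordinary differential equation. In Section \ref{s4} it is transferred to the diffusion equation. The main theorem is stated and proved in Section \ref{s5}. Section \ref{s6} contains concluding remarks, and the cut-off functions are constructed in the Appendix.

\section{Well-posedness and comparison of solutions}\label{s2}

Let $J^\alpha y(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}y(s)ds$. As in \cite{KRY} and \cite{LY}, we set $H_\alpha(0,b)=J^\alpha L^2(0,b)$ and $\partial_t^\alpha=(J^\alpha)^{-1}$. The $C^1$ functions vanishing at $t=0$ are dense in $H_\alpha(0,b)$ for the norm $\|\partial_t^\alpha y\|_{L^2}$. We use the kernels
$$
k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad j(t)=-k'(t)=\frac{\alpha t^{-1-\alpha}}{\Gamma(1-\alpha)},
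$$
and note that $J^\alpha k=1$. If $y\in W^{1,1}(0,b)$ is Lipschitz near $t$ and is extended by $y(0)$ to negative times, then its pointwise Caputo derivative is
\begin{equation}\label{mar}
\dd y(t):=\int_0^tk(t-s)y'(s)ds=\int_{-\infty}^tj(t-s)(y(t)-y(s))ds.
\end{equation}
For $Q_b=\Omega\times(0,b)$, our class of solutions is
$$
X_b=\{w\in C(\Qb)\cap L^2(0,b;H^2(\Omega));\ w-w(\cdot,0)\in H_\alpha(0,b;L^2(\Omega))\},
$$
and we abbreviate $\D w=\partial_t^\alpha(w-w(\cdot,0))$. The following facts are standard.

\begin{proposition}\label{wp}
Let $\ep>0$ and $a\in C^1(\Ob)$, with $a|_{\partial\Omega}=0$ in the Dirichlet case. Let $H\in C(\Qb\times\R)$ be uniformly Lipschitz in the last variable. Then the problem
$$
\D w+\ep Aw=H(x,t,w),\qquad Bw=0,\qquad w(\cdot,0)=a
$$
has a unique solution $w\in X_b$. For a fixed Lipschitz constant, $w$ depends continuously on $a$ and $H$ in the uniform norms. If $a$ and $H(\cdot,\cdot,w)$ stay bounded in $C^1(\Ob)$ and $C(\Qb)$, respectively, then $w$ stays in a compact subset of $C(\Qb)$.
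\end{proposition}

\begin{proof}
Let $A_B$ be the self-adjoint realization of $A$ under the condition $Bw=0$, and let $E_{\alpha,1}$, $E_{\alpha,\alpha}$ be the Mittag-Leffler functions. If $H$ does not depend on $w$, the eigenfunction expansion gives the unique solution in the Sobolev class (\cite{SY}, \cite{KRY}, \cite{LY}):
$$
w(t)=S(t)a+\int_0^tP(t-s)H(s)ds,
$$
where $S(t)=E_{\alpha,1}(-t^\alpha\ep A_B)$ and $P(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha\ep A_B)$. The functions $E_{\alpha,1}(-s)$ and $\Gamma(\alpha)E_{\alpha,\alpha}(-s)$ are Laplace transforms of probability densities (\cite{GKMR}). Hence $S(t)$ and $\Gamma(\alpha)t^{1-\alpha}P(t)$ are averages of the heat semigroup. They are therefore contractions on $C(\Ob)$, compact and norm continuous for $t>0$, and $S(t)a\to a$ uniformly as $t\downarrow0$. This gives the continuity of $w$ and, by the Ascoli--Arzel\`a theorem, the compactness. Picard iteration and the generalized Gronwall inequality give the remaining statements.
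\end{proof}

We need a comparison principle that allows boundary inequalities. It also shows that a strict inequality at $t=0$ compensates for a bounded error at all later times. The proof uses the usual convexity inequality for the Caputo derivative (cf. \cite{Za}).

\begin{lemma}\label{cmp}
Let $b\le1$, $\ep>0$ and $w\in X_b$. Suppose that $w_0:=w(\cdot,0)\le0$, that $Bw\le0$ on $\partial\Omega\times(0,b)$, and that for some constant $C$
$$
\D w+\ep Aw\le Cw+k(1)|w_0|\quad\mbox{a.e. on the set }\{w>0\}.
$$
Then $w\le0$ in $Q_b$.
\end{lemma}

\begin{proof}
Let $y\in C^1[0,b]$, $y(0)\le0$, and $y_+=\max\{y,0\}$. We have
$$
y_+(t)(y(t)-y(s))\ge\tfrac12y_+(t)^2-\tfrac12y_+(s)^2,
$$
and for $s\le0$ we may add $y_+(t)|y(0)|$ to the right-hand side. Since $\int_{-\infty}^0j(t-s)ds=k(t)\ge k(1)$, formula \eqref{mar} gives $y_+\dd y\ge\frac12\dd(y_+^2)+k(1)|y(0)|y_+$. Therefore
$$
\tfrac12y_+^2\le J^\alpha\big[y_+(\D y-k(1)|y(0)|)\big].
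$$
By density, this holds for $y=w(x,\cdot)$ and almost every $x$. The boundary inequality and Green's formula give $\int_\Omega w_+Aw\,dx\ge0$. Hence $\frac12\|w_+\|_{L^2(\Omega)}^2\le CJ^\alpha\|w_+\|_{L^2(\Omega)}^2$, and the Gronwall inequality yields $w_+=0$.
\end{proof}

By truncating $u^p$, we see that each $a\ge0$ as in Proposition \ref{wp} generates a unique non-negative solution to \eqref{eq}, \eqref{bc} on a maximal interval $[0,T)$. It lies in $X_b$ for all $b<T$, and it is unbounded if $T<\infty$.

From now on,
$$
\beta=\frac{\alpha}{p-1},\qquad \tau=1-t .
$$
We use freely that lower solutions lie below upper solutions for scalar equations $y=y_0+J^\alpha h(t,y)$ with $h$ non-decreasing and locally Lipschitz in $y$. The blow-up of the scalar equation below is well known (e.g., \cite{FLLX}). We include a proof of the bounds that we need.

\begin{lemma}\label{ode}
There is $a_*>0$ such that the solution to $U=a_*+J^\alpha U^p$ blows up at $t=1$. It is non-decreasing, belongs to $C[0,1)\cap C^1(0,1)$, and satisfies
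\begin{equation}\label{Ub}
c\tau^{-\beta}\le U(t)\le C\tau^{-\beta},\qquad0\le t<1,
\end{equation}
with positive constants $c$, $C$.
\end{lemma}

\begin{proof}
Start with any positive initial value, and let $T$ be the maximal existence time. For $h>0$, the function $U(\cdot+h)$ is an upper solution, so $U$ is non-decreasing. For $t<t'$, the equation then gives
$$
U(t')\ge\frac{(t'-t)^\alpha}{\Gamma(1+\alpha)}U(t)^p,\qquad U(t')-U(t)\le\frac{(t'-t)^\alpha}{\Gamma(1+\alpha)}U(t')^p .
$$
By the first inequality, $U$ doubles or ceases to exist within time $CU(t)^{-1/\beta}$. Summing a geometric series, we obtain $T-t\le CU(t)^{-1/\beta}$. The second inequality with $U(t')=2U(t)$ gives $T-t\ge cU(t)^{-1/\beta}$. The rescaling $T^\beta U(Tt)$ makes $T=1$. The differentiability for $t>0$ is the classical regularity result for Abel--Volterra equations with a smooth nonlinearity (\cite{MF}).
\end{proof}

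The solution that blows up at time $T$ is $U_T(t)=T^{-\beta}U(t/T)$.

Finally, for $\ell>0$ put $\Lambda(\ell)=\Gamma(\ell+\alpha)/\Gamma(\ell)$. This tends to $0$ as $\ell\downarrow0$ and to $\infty$ as $\ell\to\infty$. The Beta integral gives
\begin{equation}\label{beta}
\int_0^\infty j(s)\big(\tau^{-\ell}-(\tau+s)^{-\ell}\big)ds=\Lambda(\ell)\tau^{-\ell-\alpha},\qquad J^\alpha(\tau^{-\ell-\alpha})\le\frac{\tau^{-\ell}}{\Lambda(\ell)} .
\end{equation}
Consequently, for $Y\in C[0,1)$ and constants $M>0$ and $0\le q\le\Lambda(\ell)/2$,
\begin{equation}\label{gr}
Y\le M+J^\alpha(q\tau^{-\alpha}Y)\quad\mbox{implies}\quad Y\le2M\tau^{-\ell}.
\end{equation}

\section{Key lemma}\label{s3}

In this section and the next one, we fix $L\ge1$ and $\gamma\in(\alpha,1]$ and assume
\begin{equation}\label{V}
\tfrac12\le b\le1,\qquad V\in C[0,b],\qquad0\le V(t)\le L(b-t)^{-\alpha}\quad(0\le t<b).
\end{equation}
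The constants will not depend on $b$ or on the particular $V$. Let $\mathcal Y$ be the Banach space of complex-valued $F\in C(0,b]$ with $\|F\|:=\sup|F|/k<\infty$. For $\la\in\mathbb C$ and $F\in\mathcal Y$, we seek a number $g$ and a bounded function $y\in C(0,b]$ such that
\begin{equation}\label{bw}
y=g+J^\alpha\big((V-\la)y+F\big)\quad\mbox{on }(0,b],\qquad y(b)=0 .
\end{equation}

\begin{lemma}\label{key}
There are $\theta_0\in(0,\frac12]$ and $C>0$, depending only on $\alpha$, $L$ and $\gamma$, with the following properties. For
$$
\la=-\theta_0+\mu e^{i\theta},\qquad\mu\ge0,\quad|\theta|\le\theta_0,
$$
problem \eqref{bw} has a unique solution $y=R_\la F$, $g=g_\la(F)$. It is holomorphic in $\la$, and
\begin{equation}\label{k1}
|g_\la(F)|\le C\|F\|,\qquad|R_\la F(t)|\le\frac{Ck(t)\|F\|}{|\la|+(b-t)^{-\alpha}},\quad0<t<b.
\end{equation}
If $|F(t)|\le(b-t)^\gamma$, then also
\begin{equation}\label{k2}
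|g_\la(F)|\le C\mu^{-1+|\theta|/\theta_0}.
\end{equation}
\end{lemma}

No smallness of $L$ is assumed. Solutions of the forward problem can grow like a high power of $1/(b-t)$, and \eqref{k1} says that a single choice of the initial value removes all of this growth. The reason is a sign property of the Green function, which comes from the logarithmic convexity of $j$, as in the theory of total positivity \cite{Ka}.

\begin{proof}
In the first four steps, $\la$ is real and $\la\ge0$.

\medskip\noindent
{\bf First Step: the Green function.}
Since $J^\alpha k=1$, the equation in \eqref{bw} is equivalent to $y=e_\la*(Vy+F+gk)$, where
$$
0<e_\la(t):=t^{\alpha-1}E_{\alpha,\alpha}(-\la t^\alpha)\le t^{\alpha-1}/\Gamma(\alpha).
$$
The Neumann series has non-negative kernels and gives
$$
y(t)=\int_0^tG(t,s)(F(s)+gk(s))ds.
$$
Here $G$ is continuous for $s<t$, and
\begin{equation}\label{G}
e_\la(t-s)\le G(t,s)\le(t-s)^{\alpha-1}E_{\alpha,\alpha}\Big((t-s)^\alpha\max_{[s,t]}V\Big).
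\end{equation}
We put $G(t,s)=0$ for $t\le s$. Let $\va(t)=\int_0^tG(t,s)k(s)ds>0$ be the solution of the integral equation with $F=0$, $g=1$, and put $\va=1$ for $t\le0$.

Let $y=c_1G(\cdot,s_0)+c_2\va$ and $0<r<b$, where $r>s_0>0$ if $c_1\ne0$. We claim that
\begin{equation}\label{rs}
y(t)=\int_r^tG(t,s)M_ry(s)ds\quad(r<t\le b),\qquad M_ry(s):=\int_{-\infty}^rj(s-\xi)y(\xi)d\xi .
\end{equation}
Indeed, convolving the integral equations for $G(\cdot,s_0)$ and $\va$ with $k$, we find
$$
\int_0^tk(t-\xi)y(\xi)d\xi=c_1+\int_0^t\big((V-\la)y+c_2k\big)d\xi,\qquad t>r.
$$
Splitting the left integral at $r$ and differentiating, we obtain
$$
\frac d{dt}\int_r^tk(t-\xi)y(\xi)d\xi=(V-\la)y(t)+M_ry(t).
$$
As $y$ is bounded near $r$, we have $M_ry(t)=O((t-r)^{-\alpha})$, and the integral on the left vanishes at $t=r$. Thus $y$ solves the equation with initial time $r$, zero initial value and source $M_ry$. This is \eqref{rs}.

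\medskip\noindent
{\bf Second Step: a sign property.}
We prove that
\begin{equation}\label{sign}
\frac{G(t,s_0)}{\va(t)}>\frac{G(b,s_0)}{\va(b)},\qquad0<s_0<t<b .
\end{equation}
Let $y=G(\cdot,s_0)-\va\,G(b,s_0)/\va(b)$. Then $y<0$ on $(-\infty,s_0]$, $y(t)\to+\infty$ as $t\downarrow s_0$, and $y(b)=0$. Let $r_*$ be the first zero of $y$ in $(s_0,b]$, and suppose that $r_*<b$. For $s_0<r\le r_*$, the function
\begin{equation}\label{ratio}
\frac{M_ry(s)}{j(s-s_0)}=\int_{-\infty}^r\Big(\frac{s-s_0}{s-\xi}\Big)^{1+\alpha}y(\xi)d\xi
\end{equation}
is strictly decreasing in $s>r$. Indeed, the weight increases with $s$ when $\xi<s_0$, where $y<0$, and decreases when $\xi>s_0$, where $y>0$.

If $r<r_*$, then $y(r_*)=0$ and \eqref{rs} show that $M_ry\le0$ somewhere in $(r,r_*)$. Hence $M_ry<0$ on $[r_*,b]$. Letting $r\uparrow r_*$, we get $M_{r_*}y\le0$ on $(r_*,b]$, and the inequality is strict because \eqref{ratio} is strictly decreasing. Now \eqref{rs} with $r=r_*$ gives $y(b)<0$, a contradiction. So $r_*=b$, which proves \eqref{sign}.

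\medskip\noindent
{\bf Third Step: the estimates \eqref{k1}.}
The condition $y(b)=0$ means that $g=-\pi_\la(F)$, where
$$
\pi_\la(F)=\frac1{\va(b)}\int_0^bG(b,s)F(s)ds .
$$
This functional is positive and $\pi_\la(k)=1$. Thus \eqref{bw} is uniquely solvable, $|g|\le\|F\|$, and
$$
y(t)=\int_0^b\mathcal K(t,s)F(s)ds,\qquad\mathcal K(t,s)=G(t,s)-\frac{\va(t)}{\va(b)}G(b,s).
$$
The kernel $\mathcal K$ is positive for $s<t$ by \eqref{sign}, it is negative for $s>t$, and $\int_0^b\mathcal K(t,s)k(s)ds=0$. Therefore
\begin{equation}\label{y}
|y(t)|\le2\|F\|\frac{\va(t)}{\va(b)}\int_t^bG(b,s)k(s)ds\le2\|F\|\va(t)\sup_{t<s<b}\frac{k(s)}{M_t\va(s)} .
\end{equation}
In the last inequality we used $\va(b)=\int_t^bG(b,s)M_t\va(s)ds$. Since $M_t\va\ge k$, the supremum is at most $1$. Put $\delta=b-t$ and note that $V\le L\delta^{-\alpha}$ on $[0,t]$. There are three cases.

(a) If $\la\ge2L\delta^{-\alpha}$, then $V\le\la/2$ on $[0,t]$. Hence $\va(t)\le E_{\alpha,1}(-\la t^\alpha/2)\le Ck(t)/\la$, and \eqref{k1} follows.

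(b) If $\la<2L\delta^{-\alpha}$ and $t\le b/2$, then $\delta\ge1/4$. Both $\va(t)$ and $\la+\delta^{-\alpha}$ are bounded, and \eqref{k1} follows again.

(c) Let $\la<2L\delta^{-\alpha}$ and $t>b/2$. By \eqref{G}, $G(t,s)\le C(t-s)^{\alpha-1}$ for $t-\delta<s<t$. We average \eqref{rs} for $\va$ over $r\in(t-\delta,t)$ and obtain $\va(t)\le C\int_{-\infty}^t\va(\xi)I(\xi)d\xi$, where
$$
I(\xi)=\int_{\max\{\xi,t-\delta\}}^t(t-s)^{\alpha-1}(s-\xi)^{-1-\alpha}\min\Big\{1,\frac{s-\xi}\delta\Big\}ds .
$$
If $b-\xi\le3\delta$, then $I(\xi)\le\Gamma(\alpha)\Gamma(1-\alpha)/\delta\le C\delta^\alpha j(b-\xi)$. If $b-\xi>3\delta$, then $s-\xi\ge(b-\xi)/3$ in the integral, and again $I(\xi)\le C\delta^\alpha j(b-\xi)$. Hence
$$
\va(t)\le C\delta^\alpha M_t\va(b).
$$
For $t<s<b$ we have $M_t\va(s)\ge M_t\va(b)$ and $k(s)\le k(t)$. So \eqref{y} gives $|y(t)|\le C\delta^\alpha k(t)\|F\|$, which is \eqref{k1} in this case.

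\medskip\noindent
{\bf Fourth Step: decay of $g_\la$.}
Let $F_0(t)=(b-t)^\gamma$. Since $\alpha<\gamma\le1$, the functions $\dd F_0$ and $VF_0$ are continuous and bounded by a constant $C$. The pair $y=F_0$, $g=b^\gamma$ solves \eqref{bw} with the source $\dd F_0+(\la-V)F_0$. Therefore
$$
\la\pi_\la(F_0)=-b^\gamma-\pi_\la(\dd F_0)+\pi_\la(VF_0)\le C .
$$
By the positivity of $\pi_\la$,
\begin{equation}\label{dec}
|g_\la(F)|\le\frac C{1+\la}\quad\mbox{if }|F|\le F_0\mbox{ and }\la\ge0 .
\end{equation}

\medskip\noindent
{\bf Fifth Step: complex $\la$.}
By the third step, the norm of $R_\mu$ on $\mathcal Y$ is at most $C_1/(1+\mu)$ for $\mu\ge0$, with some $C_1\ge1$. Set $\theta_0=1/(2C_1)$. For $\la$ as in the lemma, $|\la-\mu|\le\theta_0(1+\mu)$, and \eqref{bw} is equivalent to
$$
y=R_\mu\big(F-(\la-\mu)y\big).
$$
The right-hand side is a contraction in $\mathcal Y$ with constant $1/2$, and the solution satisfies $\|F-(\la-\mu)y\|\le2\|F\|$. Thus unique solvability and \eqref{k1} follow from the real case. The solution of the integral equation with given $g$ and $F$ is entire in $\la$, and uniqueness for \eqref{bw} means that $\va(b)\ne0$. This gives the holomorphy.

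Finally, let $|F|\le F_0$. The function
$$
\log|g_\la(F)|+(1-\theta/\theta_0)\log\mu
$$
is subharmonic in the variable $\log\mu+i\theta$ on the strip $0<\theta<\theta_0$, and it grows at most linearly. By \eqref{k1} and \eqref{dec}, it is bounded above by a constant $C$ on both boundary lines. The Phragm\'en--Lindel\"of principle gives \eqref{k2} for $\theta\ge0$. The case $\theta\le0$ is symmetric.
\end{proof}

\section{Backward problem for the linear time-fractional diffusion equations}\label{s4}

Let $A_N$ be the realization of $A$ under the Neumann condition, with eigenvalues $\la_n\ge0$ and a real orthonormal basis of eigenfunctions $\phi_n$. We use the following known resolvent estimate: for every $\theta\in(0,\pi)$,
\begin{equation}\label{res}
\|(\la-A_N)^{-1}h\|_{C(\Ob)}\le\frac{M_\theta}{|\la|}\|h\|_{C(\Ob)},\qquad\la\ne0,\quad\theta\le|\arg\la|\le\pi .
\end{equation}
For large $|\la|$, this follows from the Gaussian bounds for the Neumann heat kernel at complex times (\cite[Chapter 3]{Da}, \cite{Ou}). For bounded $\la$, it holds because the only singularities of the resolvent are simple poles in $[0,\infty)$. Note that $\ep A_N$ satisfies \eqref{res} with the same $M_\theta$ for every $\ep>0$. Put
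$$
\mathcal F=\{F\in C(\Qb);\ |F(x,t)|\le(b-t)^\gamma\},\qquad\omega(s)=s^\alpha\log(e/s),\quad0<s\le1 .
$$

\begin{theorem}\label{back}
Assume \eqref{V} and let $\ep>0$. There is a linear map $F\mapsto v\in X_b$, defined on the span of $\mathcal F$, such that
\begin{equation}\label{veq}
\D v+\ep Av-V(t)v=F\ \mbox{ in }Q_b,\qquad\pn v=0\ \mbox{ on }\partial\Omega\times[0,b).
\end{equation}
For $F\in\mathcal F$ and every $\kappa\in(0,1)$,
\begin{equation}\label{vest}
|v(x,t)|\le C\omega(b-t),\qquad\|v(\cdot,0)\|_{C^{1+\kappa}(\Ob)}\le C_{\kappa,\ep}.
\end{equation}
Both constants are independent of $b$ and $V$, and $C$ is also independent of $\ep$. On $\mathcal F$, the map is continuous for the uniform norms and has relatively compact range in $C(\Qb)$.
\end{theorem}

\begin{proof}
We use a contour integral as in the operator sum method of Da Prato and Grisvard \cite{DG}. For $0<\theta<\theta_0$, let $\mathcal C_\theta$ consist of the two rays $-\theta_0+\mu e^{\pm i\theta}$, $\mu\ge0$, oriented positively around $[0,\infty)$. On this contour, $|\arg\la|\ge\theta$ and $|\la|$ is comparable to $1+\mu$. We apply $g_\la$ and $R_\la$ to $F(x,\cdot)$ for each $x$; the results are continuous in $x$. Define
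\begin{equation}\label{g}
g=\frac1{2\pi i}\int_{\mathcal C_\theta}(\la-\ep A_N)^{-1}g_\la(F)\,d\la .
\end{equation}
By Lemma \ref{key} and \eqref{res}, the integrand is $O(|\la|^{-2+\theta/\theta_0})$ in $C(\Ob)$. Taking $\theta=\theta_0/2$, we get $\|g\|_{C(\Ob)}\le C$. With $F_n(t)=\int_\Omega F(x,t)\phi_n(x)dx$, Cauchy's formula gives
$$
\int_\Omega g\phi_n\,dx=g_{\ep\la_n}(F_n).
$$
In particular, $g$ is real and does not depend on $\theta$.

For $\kappa\in(0,1)$, choose $q<\infty$ and $s<1$ with $2s>1+\kappa+d/q$. The elliptic $W^{2,q}$ estimate, the inequality $\|w\|_{C^{1+\kappa}}\le C\|w\|_{W^{2,q}}^s\|w\|_{L^q}^{1-s}$ and \eqref{res} yield
$$
\|(\la-\ep A_N)^{-1}h\|_{C^{1+\kappa}(\Ob)}\le C_{\kappa,\ep,\theta}|\la|^{s-1}\|h\|_{C(\Ob)},\qquad\la\in\mathcal C_\theta .
$$
If $\theta<(1-s)\theta_0$, the integral \eqref{g} therefore converges in $C^{1+\kappa}(\Ob)$. Thus $\|g\|_{C^{1+\kappa}}\le C_{\kappa,\ep}$ and $\pn g=0$.

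Let $v\in X_b$ be the solution to \eqref{veq} with $v(\cdot,0)=g$, given by Proposition \ref{wp}. Its $n$-th Fourier coefficient solves the integral equation in \eqref{bw} with $\la=\ep\la_n$, source $F_n$ and initial value $g_{\ep\la_n}(F_n)$. So it equals $R_{\ep\la_n}F_n$. Comparing Fourier coefficients, we see that
$$
v(\cdot,t)=\frac1{2\pi i}\int_{\mathcal C_{\theta_0/2}}(\la-\ep A_N)^{-1}R_\la F(t)\,d\la,\qquad0<t<b .
$$
By \eqref{k1} and \eqref{res},
$$
|v(x,t)|\le Ck(t)\int_0^\infty\frac{d\mu}{(1+\mu)(\mu+(b-t)^{-\alpha})}\le Ck(t)\omega(b-t).
$$
This proves \eqref{vest} for $t\ge b/2$. On $[0,b/2]$ we have $V\le4L$, and the Gronwall inequality gives $|v|\le C$, which suffices. The map $F\mapsto g$ is continuous on $\mathcal F$ by \eqref{k1}, \eqref{k2} and dominated convergence. The last assertion now follows from Proposition \ref{wp}.
\end{proof}

\section{Blow-up sets for the semilinear time-fractional diffusion equations}\label{s5}

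We can now state the main result. Recall that $U_T$ is the solution of the fractional ordinary differential equation that blows up at time $T$.

\begin{theorem}\label{main}
Let $0<\alpha<1$, $p>1$, and let $K\subset\Ob$ be a non-empty closed set with $K\cap\Sigma=\emptyset$. There is $T_0\in(0,\infty]$ such that for every $T\in(0,T_0)$ one can find an initial value $a$ with
$$
a\ge0,\qquad a\in C^{1+\kappa}(\Ob)\ \mbox{ for all }\kappa\in(0,1),\qquad Ba=0,
$$
for which the solution $u$ to \eqref{eq}, \eqref{bc} blows up at time $T$ and
$$
\mathfrak B(u)=K .
$$
Moreover, there is a constant $C$ such that, for $0\le t<T$,
\begin{equation}\label{asy}
u\le U_T(t)+C\omega(1-t/T)\ \mbox{ on }\Ob,\qquad|u-U_T(t)|\le C\omega(1-t/T)\ \mbox{ on }K.
\end{equation}
For the Neumann condition, $T_0=\infty$, and $a$ can be chosen arbitrarily close to the constant $U_T(0)$ in $C^1(\Ob)$.
\end{theorem}

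\begin{corollary}\label{cor}
{\rm(i)} Under the Neumann condition, for any $T>0$, a subset of $\Ob$ is the blow-up set of a non-negative solution with blow-up time $T$ if and only if it is closed and non-empty.

{\rm(ii)} Under the Robin or Dirichlet condition, every non-empty compact subset of $\Omega$ is the blow-up set of a non-negative solution.

{\rm(iii)} For the solutions of Theorem \ref{main}, $u(\cdot,t)/U_T(t)$ tends to the indicator function of $K$ in $L^q(\Omega)$ as $t\uparrow T$, for $1\le q<\infty$.
\end{corollary}

\begin{proof}
A blow-up set is closed by definition and non-empty because $\Ob$ is compact. Theorem \ref{main} gives the converse in (i), and also (ii). Statement (iii) follows from \eqref{asy}, $\mathfrak B(u)=K$ and dominated convergence.
\end{proof}

\begin{example}
The problem $\partial_t^\alpha(u-a)=\partial_x^2u+u^2$ on $(0,1)$, $u(0,t)=u(1,t)=0$, has a solution that blows up exactly on $[\frac13,\frac23]$, and another that blows up exactly on a prescribed Cantor set in $(0,1)$. This holds for $\alpha$ arbitrarily close to $1$. For $\alpha=1$, all blow-up sets of this problem are finite \cite{CM}.
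\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $u(x,t)$ by $T^\beta u(x,Tt)$, we have to construct a solution to
\begin{equation}\label{sc}
\D u+\ep Au=u^p,\qquad Bu=0,\qquad\ep=T^\alpha,
\end{equation}
that blows up at $t=1$. We first prepare a family of upper solutions.

By \eqref{Ub}, we can fix $L\ge1$ with $p(2U)^{p-1}\le L\tau^{-\alpha}$. Put
$$
V=pU^{p-1},\qquad f(s)=f(t,s)=\min\{s_+,2U(t)\}^p,\qquad\gamma=\min\{1,\alpha+\beta/2\}.
$$
The function $f$ is non-decreasing and Lipschitz in $s$ with constant $L\tau^{-\alpha}$. Let $\Phi\in C[0,1)$ solve $\Phi=1+J^\alpha((L+1)\tau^{-\alpha}\Phi)$. Choose $\ell$ with $\Lambda(\ell)\ge2(L+1)$ and then an integer $m$ with $\alpha(m-2)/2\ge\ell+1$. By comparison and \eqref{gr},
\begin{equation}\label{Phi}
1\le U/a_*\le\Phi\le2\tau^{-\ell}.
\end{equation}
For $M,c>0$ and $y\ge0$, the choice of $m$ implies
\begin{equation}\label{el}
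y^{m-2}(M-c\tau^{-\alpha}y^2)_+\le M(M/c)^{(m-2)/2}\tau^{\ell+1}.
\end{equation}

We call $\rho$ a \emph{cut-off function} if
\begin{equation}\label{cut}
\rho\in C^\infty(\Ob),\qquad0\le\rho\le1,\qquad\pn\rho=0\ \mbox{ on }\partial\Omega .
\end{equation}
For any disjoint closed sets $K_0,K_1\subset\Ob$, there is a cut-off function that vanishes exactly on $K_0$ and equals $1$ on $K_1$ (see the Appendix). For a cut-off function $\rho$, choose $C_\rho\ge1$ with $|A(\rho^m)|\le C_\rho\rho^{m-2}$ and set
$$
Z_\rho=2a_*\rho^m\Phi,\qquad W_\rho=2a_*\Phi\rho^{m-2}(\ep C_\rho-\tau^{-\alpha}\rho^2)_+ .
$$
Then $\pn Z_\rho=0$, and $Z_\rho\ge2U$ where $\rho=1$. The equation for $\Phi$, \eqref{Phi} and \eqref{el} give
\begin{equation}\label{Z}
\D Z_\rho+\ep AZ_\rho\ge L\tau^{-\alpha}Z_\rho-W_\rho,\qquad0\le W_\rho\le4a_*(\ep C_\rho)^{m/2}\tau .
\end{equation}
So $Z_\rho$ vanishes with $\rho$, and it fails to be an upper solution only by the small amount $W_\rho$.

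The proof has three parts.

\medskip\noindent
{\bf (I) First part: a solution that blows up at every point of $K$.}

Fix a cut-off function $\rho$ that vanishes exactly on $K$ and equals $1$ on $\Sigma$. Let $\delta\in(0,1]$, with $\delta=1$ if $\Sigma\ne\emptyset$, and put
$$
W=\delta W_\rho,\qquad r=\big(4a_*\delta(\ep C_\rho)^{m/2}\big)^{1/2},\qquad\mbox{so that }0\le W\le r^2\tau .
$$
We shall require $r\le r_0$, where $r_0>0$ depends only on $\alpha$, $p$, $\Omega$ and $A$. If $\Sigma\ne\emptyset$, this holds for all small $T$. If $\Sigma=\emptyset$, it holds for any $T$ and all small $\delta$.

For an integer $n\ge4$, let
$$
b=1-1/n,\qquad\chi_n(t)=\min\{1,n(b-t)\},\qquad\vartheta_n(s)=\min\{1,ns_+\}.
$$
Then \eqref{V} holds, and $\chi_n\tau^\gamma\le2(b-t)^\gamma$ on $[0,b]$. Given $F\in r\mathcal F$, let $v$ be the function provided by Theorem \ref{back}. Since $b-t\le\tau$, we have, for small $r_0$,
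\begin{equation}\label{v}
|v|\le Cr\omega(\tau)\le a_*/2 .
\end{equation}
Thus $\ub:=U+v$ satisfies $U/2\le\ub\le3U/2$ and $\pn\ub=0$. By Taylor's formula and \eqref{Ub}, the remainder $N(v):=\ub^p-U^p-Vv$ satisfies
\begin{equation}\label{N}
|N(v)|\le CU^{p-2}v^2\le Cr^2\tau^{\beta-\alpha}\omega(\tau)^2\le Cr^2\tau^\gamma .
\end{equation}
The constants in \eqref{v} and \eqref{N} do not depend on $n$, $\ep$ or $r$. By \eqref{veq},
$$
\D\ub+\ep A\ub=f(\ub)+F-N(v).
$$
Let $u\in X_b$ be the solution, given by Proposition \ref{wp}, to
\begin{equation}\label{u}
\left\{\begin{array}{l}
\D u+\ep Au=f(u)+F-N(v)+W\vartheta_n(\ub-u),\\[2pt]
Bu=0,\qquad u(\cdot,0)=(1-\delta\rho^m)\ub(\cdot,0).
\end{array}\right.
\end{equation}
The difference $z=\ub-u$ then satisfies
\begin{equation}\label{z}
\left\{\begin{array}{l}
\D z+\ep Az=f(\ub)-f(\ub-z)-W\vartheta_n(z),\\[2pt]
Bz=\sigma\ub,\qquad z(\cdot,0)=\delta\rho^m\ub(\cdot,0).
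\end{array}\right.
\end{equation}
We claim that
\begin{equation}\label{zb}
0\le z\le\delta Z_\rho+\Phi/n\quad\mbox{in }Q_b .
\end{equation}
The lower bound follows from Lemma \ref{cmp} for $w=-z$, because $\vartheta_n(z)=0$ where $z<0$. For the upper bound, let $w=z-\delta Z_\rho-\Phi/n$. Then $w(\cdot,0)\le0$. Also $Bw\le0$, since $\delta Z_\rho\ge2U\ge\ub$ on $\Sigma$. Where $w>0$, we have $z>1/n$ and $\vartheta_n(z)=1$. There, \eqref{Z} and \eqref{z} give
$$
\D w+\ep Aw\le(L\tau^{-\alpha}z-W)-(L\tau^{-\alpha}\delta Z_\rho-W)-L\tau^{-\alpha}\Phi/n=L\tau^{-\alpha}w .
$$
As $\tau^{-\alpha}$ is bounded on $[0,b]$, Lemma \ref{cmp} proves \eqref{zb}.

Now define
$$
\mathcal TF=\chi_n\big(N(v)-W\vartheta_n(z)\big).
$$
By \eqref{N} and $W\le r^2\tau$, we have $|\mathcal TF|\le Cr^2(b-t)^\gamma\le r(b-t)^\gamma$ if $r_0$ is small. Hence $\mathcal T$ maps the closed convex set $r\mathcal F\subset C(\Qb)$ into itself. By Theorem \ref{back} and Proposition \ref{wp}, it is continuous and has relatively compact range. Schauder's theorem gives a fixed point. We denote the corresponding functions by $v_n$, $\ub_n$, $u_n$ and $z_n$.

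For $t\le1-2/n$ we have $\chi_n=1$, and the last three terms in the equation \eqref{u} cancel. Hence
$$
\D u_n+\ep Au_n=f(u_n),\qquad0<t<1-2/n .
$$
On this interval, $u_n\ge0$ by Lemma \ref{cmp} and $u_n\le3U/2$ by \eqref{zb}. The initial values
$$
a_n=(1-\delta\rho^m)(a_*+v_n(\cdot,0))\ge0
$$
satisfy $Ba_n=0$, and by \eqref{vest} they are bounded in every $C^{1+\kappa}(\Ob)$, $\kappa<1$. A subsequence converges in $C^1(\Ob)$ to a function $a$ with the properties listed in the theorem. If $\Sigma=\emptyset$ and $\ep$ is fixed, then $\|a-a_*\|_{C^1}\le C(r+\delta)\to0$ as $\delta\downarrow0$.

By continuous dependence, $u_n$ converges along this subsequence, locally uniformly on $\Ob\times[0,1)$, to the solution with source $f$ and initial value $a$. From now on, $u$ denotes this limit. Since $0\le u\le3U/2$, it solves \eqref{sc}. Passing to the limit in \eqref{v} and \eqref{zb}, we obtain
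$$
U-Cr\omega(\tau)-\delta Z_\rho\le u\le U+Cr\omega(\tau).
$$
As $Z_\rho=0$ on $K$, this proves \eqref{asy}. In particular, $u$ blows up at $t=1$ and $K\subset\mathfrak B(u)$.

\medskip\noindent
{\bf (II) Second part: slower growth outside $K$.}

We show that, for every non-empty compact set $K'\subset\Ob\setminus K$,
\begin{equation}\label{slow}
\lim_{t\uparrow1}\ \max_{x\in K'}\frac{u(x,t)}{U(t)}=0 .
\end{equation}
To this end we construct a lower solution to \eqref{z} that does not depend on $n$.

Choose a cut-off function $\eta$ that equals $1$ on $K'$ and vanishes near $K$. Then $\rho\ge\rho_0>0$ on $\operatorname{supp}\eta$. Fix $h_*\in(0,1)$ and put $\Psi(s)=f(\ub_n)-f(\ub_n-s)$. By \eqref{v}, uniformly in $n$ and $x$,
$$
\frac{\Psi(h_*U)}{U^p}\to1-(1-h_*)^p>h_*\qquad\mbox{as }\tau\to0 .
$$
In view of \eqref{Ub}, we can therefore choose $c_*>0$ and $\tau_0\in(0,1)$, independent of $n$, such that for $\tau\le\tau_0$
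\begin{equation}\label{t0}
W=0\ \mbox{ on }\operatorname{supp}\eta,\qquad h_*U\le\ub_n,
\end{equation}
and such that the following inequality holds for $s=h_*U$:
\begin{equation}\label{conc}
\Psi(s)\ge(U^{p-1}+c_*\tau^{-\alpha})s .
\end{equation}
Since $\Psi$ is concave on $[0,h_*U]$ and $\Psi(0)=0$, inequality \eqref{conc} holds for all $s\in[0,h_*U]$.

Choose $\mu\in(0,1)$ with $4\Lambda(\mu)\le c_*$. For $h_0\in(0,h_*/2)$ and $t<1$, define
$$
\widetilde h(t)=\min\{h_*,h_0(\tau_0/\tau)^\mu\},\qquad h=(\widetilde h-h_0)_+,\qquad\zeta=\eta^mhU .
$$
The function $h$ is Lipschitz and non-decreasing. It vanishes for $\tau\ge\tau_0$ and equals $h_*-h_0$ near $t=1$. In the next estimates, $C$ does not depend on $h_0$ or $n$. For $s<t$,
$$
0\le h(t)-h(s)\le\widetilde h(t)\Big(1-\Big(\frac\tau{1-s}\Big)^\mu\Big),
$$
so \eqref{mar} and \eqref{beta} give $\dd h\le\Lambda(\mu)\tau^{-\alpha}\widetilde h$. If $\tau\le2^{-1/\mu}\tau_0$, then $\widetilde h\le2h$. Otherwise $\widetilde h\le2h_0$ and $\tau^{-\alpha}U\le C$. Using \eqref{mar} and the monotonicity of $U$ and $h$, we obtain
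$$
\dd(hU)\le h\,\dd U+U\dd h\le\Big(U^{p-1}+\frac{c_*}2\tau^{-\alpha}\Big)hU+Ch_0 .
$$
Next, $hU\le Ch_0\tau^{-\ell-1}$ by \eqref{Phi}. Hence \eqref{el} gives
$$
\ep A\zeta\le\ep C_\eta\eta^{m-2}hU\le\frac{c_*}2\tau^{-\alpha}\zeta+Ch_0 .
$$
Combining the last two inequalities with \eqref{conc}, we arrive at
\begin{equation}\label{zeta}
\D\zeta+\ep A\zeta\le\Psi(\zeta)+Ch_0\quad\mbox{on }\{\zeta>0\}.
\end{equation}

Take $h_0$ so small that $Ch_0\le k(1)\delta\rho_0^ma_*/2$, and let $w=\zeta-z_n$. Then $w(\cdot,0)=-z_n(\cdot,0)\le0$, and $|w(\cdot,0)|\ge\delta\rho_0^ma_*/2$ on $\operatorname{supp}\eta$. Moreover, $Bw=\sigma(\zeta-\ub_n)\le0$ by \eqref{t0}. Since $z_n\ge0$, the set $\{w>0\}$ is contained in $\{\zeta>0\}$, where $W=0$. On this set, \eqref{z} and \eqref{zeta} yield
$$
\D w+\ep Aw\le\Psi(\zeta)-\Psi(z_n)+Ch_0\le L\tau^{-\alpha}w+k(1)|w(\cdot,0)| .
$$
By Lemma \ref{cmp}, $z_n\ge\zeta$. Letting $n\to\infty$, we get $u\le U+a_*/2-\zeta$. Thus the upper limit of the quotient in \eqref{slow} is at most $1-h_*+h_0$. Letting first $h_0\downarrow0$ and then $h_*\uparrow1$ proves \eqref{slow}.

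\medskip\noindent
{\bf (III) Third part: boundedness outside $K$.}

It remains to prove a fractional analogue of the criterion of Giga and Kohn \cite{GK} for the absence of blow-up. We begin with a local comparison statement.

Let $O$ be relatively open in $\Ob$, and let $K'\subset O$ be compact. Suppose that
\begin{equation}\label{loc}
u^p\le q\tau^{-\alpha}u+H(t)\quad\mbox{in }O\times(0,1),
\end{equation}
where $q\in[0,L]$ is a constant and $0\le H\in C[0,1)$. Take a cut-off function $\xi$ that vanishes on $K'$ and equals $1$ outside $O$. By \eqref{Z}, $C_2:=\sup W_\xi$ is finite. We claim that
\begin{equation}\label{Y}
u\le Y\ \mbox{ on }K'\times(0,1),\quad\mbox{where}\quad Y=2a_*+J^\alpha(q\tau^{-\alpha}Y+H+C_2).
\end{equation}
Indeed, $w=u-Z_\xi-Y$ satisfies $w(\cdot,0)\le0$ and $Bw=-\sigma(Z_\xi+Y)\le0$. Outside $O$ we have $w<0$, because $Z_\xi\ge2U\ge u$ there. In $O$, \eqref{Z} and \eqref{loc} give $\D w+\ep Aw\le q\tau^{-\alpha}w$. Lemma \ref{cmp}, applied on each $Q_b$ with $b<1$, proves \eqref{Y}.

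Now let $x_0\in\Ob\setminus K$. Choose relatively open neighbourhoods $O_1$, $O_2$, $O_3$ of $x_0$ with $\overline{O_3}\subset O_2$, $\overline{O_2}\subset O_1$ and $\overline{O_1}\cap K=\emptyset$. Fix $\mu_1\in(0,\alpha/p)$ and $q=\min\{L,\Lambda(\mu_1)/2\}$. By \eqref{slow} and \eqref{Ub}, inequality \eqref{loc} holds in $O_1$ with this $q$ and a constant function $H$. Then \eqref{Y} and \eqref{gr} give $u\le C\tau^{-\mu_1}$ in $O_2$.

Consequently, \eqref{loc} holds in $O_2$ with $q=0$ and $H=C\tau^{-p\mu_1}$. Since $p\mu_1<\alpha$,
$$
J^\alpha H(t)\le C\int_0^t(t-s)^{\alpha-1-p\mu_1}ds\le C .
$$
By \eqref{Y}, $u$ is bounded in $O_3\times(0,1)$. Thus $x_0\notin\mathfrak B(u)$, and we conclude that $\mathfrak B(u)=K$.
\end{proof}

\section{Concluding remarks}\label{s6}

The difference from the parabolic theory comes from Lemma \ref{key}. For $\alpha<1$, the initial value $g$ acts at all later times as the source $gk(t)$. It can therefore balance any bounded source, at a cost that is uniform in the spatial frequency. For $\alpha=1$, the corresponding initial value grows exponentially with $\la$. Accordingly, the constants in our proof degenerate as $\alpha\uparrow1$.

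The initial values in Theorem \ref{main} are obtained from a fixed point and are special. We make no claim about the blow-up set of a generic solution. Under the Robin and Dirichlet conditions, we have treated only small blow-up times and sets that do not meet $\Sigma$. We have not determined whether the initial value can be taken in $C^\infty(\Ob)$, nor which sets occur for analytic data.

Sections \ref{s3} and \ref{s4} use only the bound \eqref{V} on the potential. They may therefore be useful for other nonlinearities, such as $e^u$, and for quenching problems.

\section*{Appendix: Proof of existence of functions satisfying the conditions \eqref{cut}}

Let $K_0,K_1\subset\Ob$ be disjoint closed sets. If $K_0=\Ob$, take $\rho=0$. We exclude this case below.

\medskip\noindent
{\bf First Step.}
For each $x\in\Ob\setminus K_0$, there is $0\le\psi_x\in C^\infty(\Ob)$ with $\psi_x(x)>0$, $\psi_x=0$ on $K_0$ and $\pn\psi_x=0$. For $x\in\Omega$, take a bump function with small support. For $x\in\partial\Omega$, note that the vector $\mathbf n(y)=(a_{ij}(y))\nu(y)$ points strictly outward. Hence $(y,s)\mapsto y-s\mathbf n(y)$, with $y\in\partial\Omega$ and $0\le s<s_0$, defines smooth coordinates near $\partial\Omega$, in which $\pn=-\partial_s$ at $s=0$. Take for $\psi_x$ the product of a bump function in $y$ and a bump function in $s$ that is constant near $s=0$, both with small supports.

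\medskip\noindent
{\bf Second Step.}
Countably many of the sets $\{\psi_{x_n}>0\}$ cover $\Ob\setminus K_0$. The function
$$
\psi=\sum_{n\ge1}2^{-n}\psi_{x_n}/\|\psi_{x_n}\|_{C^n(\Ob)}
$$
is smooth, vanishes exactly on $K_0$, and satisfies $\pn\psi=0$. By compactness, $\psi\ge c>0$ on $K_1$. Choose a smooth function $\Theta:[0,\infty)\to[0,1]$ that vanishes only at $0$ and equals $1$ on $[c,\infty)$. Then $\rho=\Theta(\psi)$ satisfies \eqref{cut}, vanishes exactly on $K_0$, and equals $1$ on $K_1$. \hfill$\square$

\end{document}
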